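\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Simple proofs of the $q$-supercongruences\\[5pt]
and the $q$-Clausen formula of Guo and Zeng}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
Guo and Zeng found $q$-analogues of supercongruences of Van Hamme, Rodriguez-Villegas,
Z.-H. Sun and Z.-W. Sun for sums of products of three binomial coefficients. The central one is
$$
\sum_{k=s}^{p-1}{2k\brack k+s}_{q^m}\frac{(q^r;q^m)_k(q^{m-r};q^m)_k\,q^{mk}}{(q^{2m};q^{2m})_k^2}
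\equiv 0\pmod{[p]^2},
$$
where $p\nmid m$ is an odd prime, and $s$ and the least nonnegative residue of $-r/m$ modulo $p$
have opposite parities. We deduce this congruence and its companions from one telescoping sum,
without any summation theorem, product formula or auxiliary parameter.
We also give a short proof of the $q$-Clausen-type formula behind the original argument.
It comes down to the fact that a symmetric triangular matrix is diagonal.

\vskip 3mm \noindent {\it Keywords}: supercongruences, $q$-binomial coefficients, telescoping,
$q$-Clausen formula, $q$-Chu-Vandermonde formula

\vskip 3mm \noindent {\it 2020 Mathematics Subject Classifications}: Primary 11B65, Secondary 05A30, 33D15

\section{Introduction}
Among the $p$-adic analogues of hypergeometric evaluations listed by Van Hamme \cite{Hamme} in 1997
is the following: for an odd prime $p$,
\begin{align}
\sum_{k=0}^{\frac{p-1}{2}}{2k\choose k}^3\frac{1}{64^k}\equiv
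\begin{cases}
4x^2-2p, &\text{if $p=x^2+y^2$ with $x$ odd,}\\
0, &\text{if $p\equiv 3\pmod 4$}
\end{cases}\pmod{p^2}. \label{eq:VH}
\end{align}
Three congruences of the same kind were conjectured by Rodriguez-Villegas \cite{RV}.
Write $\langle a\rangle_p$ for the least nonnegative residue modulo $p$ of a $p$-adic integer $a$.
The vanishing cases of all four are contained in a theorem of Z.-H. Sun \cite[Theorem 2.5]{SunZH}:
\begin{align}
\sum_{k=0}^{p-1}{2k\choose k}{a\choose k}{-1-a\choose k}\frac{1}{4^k}\equiv 0\pmod{p^2}
\quad\text{if $\langle a\rangle_p$ is odd}. \label{eq:Sun}
\end{align}
They correspond to $a=-\frac12,-\frac13,-\frac14,-\frac16$. For these four values,
Z.-W. Sun \cite{SunZW} treated the more general sums in which ${2k\choose k}$ is replaced by ${2k\choose k+s}$.

In 2014, Guo and Zeng \cite[Theorems 2.1 and 2.3]{GZ} obtained $q$-analogues of \eqref{eq:VH} and
\eqref{eq:Sun} which include the shift $s$. For the latter they factorized the sum by means of a
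$q$-Clausen-type formula \cite[Theorem 2.5]{GZ}, proved with the help of four lemmas, and evaluated
each factor by Andrews' $q$-analogue of Watson's summation \cite{Andrews}.
H.-F. Guo, Guo and Zeng \cite{GGZ} extended the product formula by the same method.
The shortest approach to the congruence that we know of is due to Guo \cite[Theorem 1.1]{Guo} and uses
the creative microscoping of Guo and Zudilin \cite{GuoZu}. He inserts two parameters into the sum,
shows by Andrews' summation that it vanishes at a special value of either one, and then lets both
tend to $1$. This gives \eqref{eq:full} below. The argument is brief because the required
cancellation is supplied by Andrews' ${}_4\phi_3$ summation.

Our first purpose is to prove the congruences of Guo and Zeng from the definition of the $q$-binomial
coefficients alone. The sums with shifts $s$ and $s+2$ are linked by a telescoping identity whose
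boundary term is visibly divisible by $[p]^2$, and the sum is empty when $s\geqslant p$.
The idea of descending on the shift belongs to Z.-W. Sun \cite[Sections 2 and 4]{SunZW}, who found
such recurrences by Zeilberger's algorithm for $q=1$ and the four values of $a$ above.
We give a single recurrence, checked by hand, for all $q$ and $a$, and show that it settles the
nonvanishing cases as well.

Our second purpose is to give a short proof of the $q$-Clausen-type formula, although the congruences
no longer depend on it. The results of \cite{GZ} on products of two binomial coefficients
(Theorems 2.6 and 2.7 there) form a separate topic and are not considered here.

As usual, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, $[p]=1+q+\cdots+q^{p-1}$, and
$$
{n\brack k}={n\brack k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}\quad\text{for }0\leqslant k\leqslant n,
$$
with ${n\brack k}=0$ in all other cases. Congruences are taken in the ring of rational functions in
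$\mathbb{Q}(q)$ whose denominators are prime to the irreducible polynomial $[p]$.
In this ring $1-q^t$ is a multiple of $[p]$ if $p\mid t$, and is a unit if $p\nmid t$.

\section{The main results}
Put
$$
A_j(q)=\frac{(q;q^2)_j}{(q^2;q^2)_j}=\frac{(q;q)_{2j}}{(q^2;q^2)_j^2},
$$
and for integers $n,s\geqslant 0$ define
\begin{align}
W_{n,s}(q)=\begin{cases}
(-1)^s q^{\frac{n-s^2}{2}}A_{\frac{n-s}{2}}(q)A_{\frac{n+s}{2}}(q),
&\text{if $s\leqslant n$ and $n-s$ is even,}\\[3pt]
0,&\text{otherwise.}
\end{cases} \label{eq:W}
\end{align}
We begin with the $q$-analogue of \eqref{eq:VH}.

\begin{thm}\label{thm:1} {\rm\cite[Theorem 2.1]{GZ}}
Suppose that $p=2h+1$ is prime and $0\leqslant s\leqslant h$. Modulo $[p]^2$,
\begin{align}
&\sum_{k=0}^{h}{2k\brack k}_{q^2}^2{2k\brack k+s}_{q^2}\frac{q^{2k}}{(-q^2;q^2)_k^2(-q;q)_{2k}^2}\notag\\
&\quad\equiv\begin{cases}
\displaystyle(-1)^sq^{h-s^2}{h\brack \frac{h-s}{2}}_{q^4}^2
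\frac{(q^2;q^2)_{h-s}(q^2;q^2)_{h+s}}{(q^4;q^4)_h^2},&\text{if $h-s$ is even,}\\[8pt]
0,&\text{if $h-s$ is odd.}
\end{cases} \label{eq:thm1}
\end{align}
\end{thm}

The next theorem contains the $q$-analogue of \eqref{eq:Sun}.

\begin{thm}\label{thm:2} {\rm(cf.\ \cite[Theorem 2.3]{GZ})}
Suppose that $p=2h+1$ is prime and that $m,r$ are positive integers with $p\nmid m$. Set
$$
Q=q^m,\qquad n=\left\langle-\frac rm\right\rangle_p,\qquad
n'=\left\langle-\frac{m-r}{m}\right\rangle_p=p-1-n,
$$
and
$$
T_N(s)=\sum_{k=s}^{N}\frac{(Q;Q)_{2k}(q^r;Q)_k(q^{m-r};Q)_k\,Q^k}{(Q;Q)_{k-s}(Q;Q)_{k+s}(Q^2;Q^2)_k^2}.
$$
When $n-s$ is odd,
\begin{align}
T_{p-1}(s)&\equiv 0\pmod{[p]^2}\quad\text{for }0\leqslant s\leqslant p-1, \label{eq:full}\\
T_{h}(s)&\equiv 0\pmod{[p]^2}\quad\text{for }0\leqslant s\leqslant\min\{n,n'\}. \label{eq:half}
\end{align}
When $n-s$ is even and $0\leqslant s\leqslant\min\{n,n'\}$,
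\begin{align}
T_h(s)\equiv W_{n,s}(Q)\equiv(-1)^{h+s}Q^{h^2-s^2-s}R\pmod{[p]}, \label{eq:even}
\end{align}
where
$$
R=\frac{Q^{s+h}(Q;Q^2)_{\frac{n-s}{2}}(Q;Q^2)_{\frac{n'-s}{2}}(Q^{-n};Q)_s(Q^{-n'};Q)_s}
{(Q^2;Q^2)_{\frac{n+s}{2}}(Q^2;Q^2)_{\frac{n'+s}{2}}}.
$$
\end{thm}

The range of $s$ in \eqref{eq:full} is larger than in \cite[Theorem 2.3]{GZ}. It was conjectured in
\cite[Conjecture 7.3]{GZ} and is covered by \cite[Corollary 1.2]{Guo}.

\medskip
\noindent{\it Remark.} In the arXiv version of \cite{GZ}, the congruence \eqref{eq:even} is printed as
$T_h(s)\equiv R$. The factor $(-1)^{h+s}Q^{h^2-s^2-s}$ cannot be left out: for $p=r=3$, $m=1$ and
$s=0$, one has $T_1(0)\equiv1\pmod{[3]}$, whereas $R=q/(1+q)$.

\medskip
Lastly, we state the product formula in the general form of \cite{GGZ}. With $a,c,x$ indeterminates, let
$$
P_n(x)=\sum_{k=0}^n\frac{(q^{-n};q)_k(a;q)_k(x;q)_k\,q^k}{(q;q)_k(c;q)_k},
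\qquad \psi_k(x)=(x;q)_k(c/x;q)_k.
$$

\begin{thm}\label{thm:3} {\rm(\cite[Theorem 1.1]{GGZ}, \cite[Theorem 2.5]{GZ})}
For every integer $n\geqslant0$,
\begin{align}
P_n(x)P_n(c/x)=a^n\sum_{k=0}^n\frac{\psi_k(q^{-n})\psi_k(a)\psi_k(x)\,q^k}{(q;q)_k(c;q)_k(c;q)_{2k}}.
\label{eq:product}
\end{align}
In particular, for $0\leqslant s\leqslant n$,
\begin{align}
&\left(\sum_{k=s}^{n}\frac{(q^{-2n};q^2)_k(x;q)_kq^k}{(q;q)_{k-s}(q;q)_{k+s}}\right)
\left(\sum_{k=s}^{n}\frac{(q^{-2n};q^2)_k(q/x;q)_kq^k}{(q;q)_{k-s}(q;q)_{k+s}}\right)\notag\\
&=\frac{(-1)^n(q^2;q^2)_n^2q^{-n^2}}{(q^2;q^2)_{n-s}(q^2;q^2)_{n+s}}
\sum_{k=s}^{n}\frac{(-1)^k(q^2;q^2)_{n+k}(x;q)_k(q/x;q)_kq^{k^2-2nk}}
{(q^2;q^2)_{n-k}(q;q)_{k-s}(q;q)_{k+s}(q;q)_{2k}}. \label{eq:clausen}
\end{align}
\end{thm}

\section{Proof of Theorem \ref{thm:1}}
For integers $N,s,j\geqslant0$, let
\begin{align*}
S_N(s)&=S_N(s;x,q)=\sum_{k=0}^N{2k\brack k+s}\frac{(x;q)_k(q/x;q)_k\,q^k}{(q^2;q^2)_k^2},\\
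v_j&=q^{-j}(1-xq^j)(1-q^{j+1}/x)=q^{-j}+q^{j+1}-(x+q/x).
\end{align*}
All the congruences of this paper come from the following identity.

\begin{lem}\label{lem:tel}
Fix $s\geqslant1$ and put $D_k={2k\brack k+s-1}-q^{2s}{2k\brack k+s+1}$. Then
\begin{align}
v_{s-1}S_N(s-1)-q^{2s}v_sS_N(s+1)=D_N\frac{(x;q)_{N+1}(q/x;q)_{N+1}}{(q^2;q^2)_N^2}. \label{eq:tel}
\end{align}
\end{lem}
\pf For $k\geqslant 0$, with $D_{-1}=0$, we have
\begin{align}
(1-q^{2k})D_{k-1}=(1-q^{2s}){2k\brack k+s}. \label{eq:D}
\end{align}
Both sides vanish if $k<s$. If $k\geqslant s$, then over the common denominator
$(q;q)_{k-s}(q;q)_{k+s}$ the claim reduces to
$$
(1-q^{k+s-1})(1-q^{k+s})-q^{2s}(1-q^{k-s-1})(1-q^{k-s})=(1-q^{2s})(1-q^{2k-1}).
$$
Next, from $q^k(v_k-v_j)=(1-q^{k-j})(1-q^{k+j+1})$ and
$(1-q^{k-j}){2k\brack k+j}=(1-q^{k+j+1}){2k\brack k+j+1}$, taken at $j=s-1$ and $j=s$, we get
\begin{align*}
&q^k(v_k-v_{s-1}){2k\brack k+s-1}-q^{k+2s}(v_k-v_s){2k\brack k+s+1}\\
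&\quad=\left((1-q^{k+s})^2-q^{2s}(1-q^{k-s})^2\right){2k\brack k+s}
=(1-q^{2k})(1-q^{2s}){2k\brack k+s}.
\end{align*}
In view of \eqref{eq:D}, this says that
$$
q^k\left(v_{s-1}{2k\brack k+s-1}-q^{2s}v_s{2k\brack k+s+1}\right)=q^kv_kD_k-(1-q^{2k})^2D_{k-1}.
$$
Multiply by $(x;q)_k(q/x;q)_k/(q^2;q^2)_k^2$ and sum over $0\leqslant k\leqslant N$.
The right-hand side telescopes, and \eqref{eq:tel} results. \qed

The second lemma is a special case of Andrews' summation and is equivalent to \cite[Lemma 3.2]{GZ}.
We read it off from \eqref{eq:tel}. It plays no part in the proofs of \eqref{eq:full} and \eqref{eq:half}.

\begin{lem}\label{lem:W}
If $0\leqslant n\leqslant N$ and $s\geqslant0$, then $S_N(s;q^{-n},q)=W_{n,s}(q)$.
\end{lem}
\pf For $x=q^{-n}$ only the terms with $s\leqslant k\leqslant n$ survive. Hence the sum is $0$ for $s>n$,
and for $s=n$ it is
$$
\frac{(q^{-n};q)_n(q^{n+1};q)_n\,q^n}{(q^2;q^2)_n^2}=(-1)^nq^{\frac{n-n^2}{2}}A_n(q)=W_{n,n}(q).
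$$
Moreover, the right-hand side of \eqref{eq:tel} vanishes and $v_j=-q^{-n}(1-q^{n-j})(1-q^{n+j+1})$, so that
$$
S_N(s-1)=q^{2s}\,\frac{1-q^{n-s}}{1-q^{n-s+1}}\cdot\frac{1-q^{n+s+1}}{1-q^{n+s}}\,S_N(s+1)
\quad\text{for }1\leqslant s\leqslant n.
$$
Since $A_j(q)/A_{j-1}(q)=(1-q^{2j-1})/(1-q^{2j})$, the expression \eqref{eq:W} obeys the same recurrence. \qed

\noindent{\it Proof of Theorem {\rm\ref{thm:1}.}}
The right-hand side of \eqref{eq:thm1} is $W_{h,s}(q^2)$, which equals $S_h(s;q^{1-p},q^2)$ by
Lemma \ref{lem:W}. The left-hand side is $S_h(s;q,q^2)$, because
$$
{2k\brack k}_{q^2}\frac{1}{(-q^2;q^2)_k(-q;q)_{2k}}=\frac{(q;q^2)_k}{(q^4;q^4)_k}.
$$
Now $S_h(s;x,q^2)$ is a polynomial in $x+q^2/x$ whose coefficients have denominators prime to $[p]$.
The values of $x+q^2/x$ at $x=q^{1-p}$ and $x=q$ differ by $q^{1-p}(1-q^p)^2$
(compare \cite[Lemma 3.1]{GZ}). Thus the two sides agree modulo $[p]^2$. \qed

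\section{Proof of Theorem \ref{thm:2}}
We have $T_N(s)=S_N(s;q^r,Q)$, and $(Q^2;Q^2)_k$ is a unit for $k\leqslant p-1$. With $(x,q)$ replaced by $(q^r,Q)$,
$$
v_j=Q^{-j}(1-q^{r+mj})(1-q^{m-r+mj}).
$$
For $0\leqslant j\leqslant p-1$, the first bracket is a multiple of $[p]$ if $j=n$ and a unit otherwise.
The same holds for the second bracket with $n'$ in place of $n$.

\medskip
\noindent{\it Proof of \eqref{eq:full}.}
The product $(q^r;Q)_p(q^{m-r};Q)_p$ is divisible by $[p]^2$. Hence Lemma \ref{lem:tel} with $N=p-1$ gives
$$
v_sT_{p-1}(s)\equiv Q^{2s+2}v_{s+1}T_{p-1}(s+2)\pmod{[p]^2}\quad\text{for }s\geqslant0.
$$
Let $s\leqslant p-1$ with $n-s$ odd. As $n$ and $n'$ have the same parity, $s$ differs from both,
and so $v_s$ is a unit. Since $T_{p-1}(p)=T_{p-1}(p+1)=0$, downward induction on $s$ in steps of two
yields \eqref{eq:full}. \qed

\noindent{\it Proof of \eqref{eq:half}.}
As in \cite{GZ}, we check that the terms with $h<k\leqslant p-1$ may be dropped when $s\leqslant\min\{n,n'\}$.
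Since $k>h\geqslant\min\{n,n'\}$, the product $(q^r;Q)_k(q^{m-r};Q)_k$ is divisible by $[p]$,
and it is divisible by $[p]^2$ if $k>\max\{n,n'\}$. If $k\leqslant\max\{n,n'\}$, then
$k+s\leqslant n+n'<p\leqslant2k$, and ${2k\brack k+s}_Q$ supplies a second factor $[p]$.
Therefore, whatever the parity of $s$,
\begin{align}
T_h(s)\equiv T_{p-1}(s)\pmod{[p]^2}\quad\text{for }0\leqslant s\leqslant\min\{n,n'\}, \label{eq:tail}
\end{align}
and \eqref{eq:half} is a consequence of \eqref{eq:full}. \qed

\noindent{\it Proof of \eqref{eq:even}.}
Since $q^r\equiv Q^{-n}\pmod{[p]}$, it follows from \eqref{eq:tail} and Lemma \ref{lem:W} that
$$
T_h(s)\equiv S_{p-1}(s;Q^{-n},Q)=W_{n,s}(Q)\pmod{[p]}.
$$
What remains is to compare the two products in \eqref{eq:even}, for which we work modulo $[p]$.
Put $i=\frac{n-s}{2}$ and $j=\frac{n+s}{2}$, so that $\frac{n'-s}{2}=h-j$ and $\frac{n'+s}{2}=h-i$.
From $1-Q^{2t}\equiv-Q^{2t}(1-Q^{p-2t})$ we obtain
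$$
(Q;Q^2)_{h-l}(Q^2;Q^2)_l\equiv(-1)^lQ^{l(l+1)}(Q;Q^2)_h\quad\text{for }0\leqslant l\leqslant h.
$$
All these factors are units. Dividing the case $l=j$ by the case $l=h-i$ gives
$$
\frac{(Q;Q^2)_{h-j}}{(Q^2;Q^2)_{h-i}}\equiv(-1)^{h+s}Q^{ns+j-h(h+1)}\frac{(Q;Q^2)_i}{(Q^2;Q^2)_j}.
$$
Also, $Q^{-n'}\equiv Q^{n+1}$, whence
$$
(Q^{-n};Q)_s(Q^{-n'};Q)_s\equiv(-1)^sQ^{{s\choose2}-ns}\frac{(Q;Q)_{2j}}{(Q;Q)_{2i}}.
$$
Inserting these two congruences into $R$, we find
$$
R\equiv(-1)^hQ^{s+\frac{n+s^2}{2}-h^2}A_i(Q)A_j(Q)=(-1)^{h+s}Q^{s^2+s-h^2}W_{n,s}(Q),
$$
which is the second congruence in \eqref{eq:even}. \qed

\section{Proof of Theorem \ref{thm:3}}
This section is independent of the previous two. The only result that we quote is the $q$-Chu-Vandermonde
formula, in its two forms \cite[(II.6) and (II.7)]{GR}:
\begin{align}
\sum_{j=0}^k\frac{(q^{-k};q)_j(b;q)_j\,q^j}{(q;q)_j(c;q)_j}&=b^k\frac{(c/b;q)_k}{(c;q)_k}, \label{eq:chu1}\\
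\sum_{j=0}^k{k\brack j}\frac{(b;q)_j}{(c;q)_j}\left(-\frac cb\right)^jq^{j\choose2}&=\frac{(c/b;q)_k}{(c;q)_k}.
\label{eq:chu2}
\end{align}
Set $F_n(x)=a^{-n}P_n(x)P_n(c/x)$. Instead of multiplying out this product, we show that a symmetry
between $q^{-n}$ and $x$ forces the shape of its expansion.

\begin{lem}\label{lem:sym}
For all integers $n,l\geqslant0$ we have $F_n(q^{-l})=F_l(q^{-n})$.
\end{lem}
\pf Expand $(c/x;q)_k/(c;q)_k$ in $P_n(c/x)$ by \eqref{eq:chu2} and interchange the sums:
$$
P_n(c/x)=\sum_{j=0}^n\frac{(x;q)_j(-c/x)^jq^{j\choose2}}{(q;q)_j(c;q)_j}
\sum_{k=j}^n\frac{(q^{-n};q)_k(a;q)_k\,q^k}{(q;q)_{k-j}}.
$$
By \eqref{eq:chu1} with $c=0$, the inner sum is $(q^{-n};q)_j(a;q)_jq^j(aq^j)^{n-j}$.
We thus recover a known transformation (see \cite[Lemma 4.1]{GGZ}):
$$
a^{-n}P_n(c/x)=\sum_{j\geqslant0}\frac{(q^{-n};q)_j(a;q)_j(x;q)_j}{(q;q)_j(c;q)_j}
\left(-\frac{cq^n}{ax}\right)^jq^{-{j\choose2}}.
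$$
At $x=q^{-l}$, both this sum and the sum defining $P_n(x)$ are symmetric in $n$ and $l$, term by term. \qed

\noindent{\it Proof of Theorem {\rm\ref{thm:3}.}}
The Laurent polynomial $F_n(x)$ is invariant under $x\mapsto c/x$, so it is a polynomial in $x+c/x$,
of degree at most $n$. Since $\psi_k(x)$ has degree exactly $k$ in $x+c/x$, we may write
$$
F_n(x)=\sum_{k=0}^nC_{n,k}\psi_k(x),\qquad C_{n,k}=0\ \text{ for }k>n.
$$
Consider the matrices $C=(C_{n,k})$ and $L=(\psi_k(q^{-n}))$, where the row index $n$ and the column
index $k$ run from $0$ to an arbitrary bound. Both are lower triangular, and $L$ is invertible because
$\psi_n(q^{-n})=(q^{-n};q)_n(cq^n;q)_n\neq0$. The $(n,l)$ entry of $CL^{\mathsf T}$ is $F_n(q^{-l})$, so
$CL^{\mathsf T}$ is symmetric by Lemma \ref{lem:sym}. Consequently
$$
L^{-1}C=L^{-1}(CL^{\mathsf T})(L^{-1})^{\mathsf T}
$$
is both lower triangular and symmetric. It is therefore diagonal, which means that
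$C_{n,k}=\psi_k(q^{-n})d_k$ with $d_k$ independent of $n$.

To find $d_n$, compare the coefficients of $x^n$ in the expansion of $F_n(x)$. The constant term of
$a^{-n}P_n(c/x)$ is $a^{-n}P_n(0)=(c/a;q)_n/(c;q)_n$ by \eqref{eq:chu1}, and $x^n$ has the same
coefficient in $(x;q)_n$ as in $\psi_n(x)$. Hence
$$
C_{n,n}=\frac{(q^{-n};q)_n(a;q)_n\,q^n}{(q;q)_n(c;q)_n}\cdot\frac{(c/a;q)_n}{(c;q)_n},
\qquad
d_n=\frac{\psi_n(a)\,q^n}{(q;q)_n(c;q)_n(c;q)_{2n}},
$$
and \eqref{eq:product} is established.

For \eqref{eq:clausen}, replace $(n,a,x,c)$ in \eqref{eq:product} by $(n-s,-q^{s-n},xq^s,q^{2s+1})$,
multiply both sides by $(x;q)_s(q/x;q)_s(q^{-2n};q^2)_s^2\,q^{2s}/(q;q)_{2s}^2$, and shift the summation
indices by $s$. The left-hand side becomes that of \eqref{eq:clausen}, and the right-hand side becomes
$$
(-1)^{n-s}q^{s-(n-s)^2}\frac{(q^{-2n};q^2)_s}{(q^{2n+2};q^2)_s}
\sum_{k=s}^n\frac{(q^{-2n};q^2)_k(q^{2n+2};q^2)_k(x;q)_k(q/x;q)_k\,q^k}{(q;q)_{k-s}(q;q)_{k+s}(q;q)_{2k}}.
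$$
This takes the stated form on using
$$
(q^{-2n};q^2)_k=(-1)^kq^{k^2-k-2nk}\frac{(q^2;q^2)_n}{(q^2;q^2)_{n-k}},\qquad
(q^{2n+2};q^2)_k=\frac{(q^2;q^2)_{n+k}}{(q^2;q^2)_n}
$$
in the summand and, with $k=s$, in the prefactor. \qed

\noindent{\it Remark.} The matrix step is the usual argument for the $LDL^{\mathsf T}$ factorization of a
symmetric matrix. Expansions of the form $\sum_kd_k\psi_k(q^{-n})\psi_k(x)$ are familiar from the duality
theory of orthogonal polynomials; see Leonard \cite{Leonard}.

\section{Concluding remarks and an open problem}
Lemma \ref{lem:W} also determines the sum in \eqref{eq:even} modulo $[p]^2$. In the notation of
Theorem \ref{thm:2}, let $\alpha=(mn+r)/p$. Then, for all $0\leqslant s\leqslant p-1$,
\begin{align}
T_{p-1}(s)\equiv\left(1-\frac{\alpha}{m}\right)W_{n,s}(Q)+\frac{\alpha}{m}\,W_{n',s}(Q)\pmod{[p]^2}.
\label{eq:lift}
\end{align}
To see this, put $f(t)=S_{p-1}(s;Q^{-n}q^{pt},Q)$ for $t\in\mathbb Z$. This is a Laurent polynomial in
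$q^{pt}$ whose coefficients have denominators prime to $[p]$, and $q^{pl}\equiv1+l(q^p-1)\pmod{[p]^2}$
for every integer $l$. So $f$ is an affine function of $t$ modulo $[p]^2$. We have $f(\alpha)=T_{p-1}(s)$
and $f(0)=W_{n,s}(Q)$, while $f(m)=W_{n',s}(Q)$ by the symmetry $x\mapsto Q/x$. Linear interpolation gives
\eqref{eq:lift}. Evaluation at two nearby points is the device of \cite{GuoZu,Guo}.

Primality was not essential in any of the proofs. They apply to every odd integer $p>1$ with
$\gcd(m,p)=1$, provided that $[p]$ is replaced by the cyclotomic polynomial $\Phi_p(q)$, which is the
setting of \cite{Guo}.

By contrast, the proof of Theorem \ref{thm:3} makes essential use of the termination of the series,
and we leave the following question.

\begin{prob}
Can the symmetry of Lemma {\rm\ref{lem:sym}} be made to yield a version of \eqref{eq:product}
in which none of the series terminates?
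\end{prob}

\begin{thebibliography}{99}
\small

\bibitem{Andrews} G.E. Andrews, On $q$-analogues of the Watson and Whipple summations,
SIAM J. Math. Anal. 7 (1976), 332--336.

\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed.,
Encyclopedia Math. Appl. 96, Cambridge University Press, Cambridge, 2004.

\bibitem{GGZ} H.-F. Guo, V.J.W. Guo and J. Zeng, A $q$-Clausen-Orr type formula and its applications,
J. Math. Anal. Appl. 453 (2017), 761--772; arXiv:1608.02817.

\bibitem{Guo} V.J.W. Guo, Some $q$-congruences with parameters,
Acta Arith. 190 (2019), 381--393; arXiv:1804.10963.

\bibitem{GZ} V.J.W. Guo and J. Zeng, Some $q$-analogues of (super)congruences of Beukers, Van Hamme and
Rodriguez-Villegas, arXiv:1408.0512v1 (the version whose numbering we use). Revised version:
Some $q$-supercongruences for truncated basic hypergeometric series, Acta Arith. 171 (2015), 309--326.

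\bibitem{GuoZu} V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences,
Adv. Math. 346 (2019), 329--358.

\bibitem{Leonard} D.A. Leonard, Orthogonal polynomials, duality and association schemes,
SIAM J. Math. Anal. 13 (1982), 656--663.

\bibitem{RV} F. Rodriguez-Villegas, Hypergeometric families of Calabi-Yau manifolds, in: Calabi-Yau
Varieties and Mirror Symmetry (Toronto, ON, 2001), Fields Inst. Commun. 38, Amer. Math. Soc.,
Providence, RI, 2003, pp.~223--231.

\bibitem{SunZH} Z.-H. Sun, Generalized Legendre polynomials and related supercongruences,
J. Number Theory 143 (2014), 293--319.

\bibitem{SunZW} Z.-W. Sun, On sums involving products of three binomial coefficients,
Acta Arith. 156 (2012), 123--141.

\bibitem{Hamme} L. Van Hamme, Some conjectures concerning partial sums of generalized hypergeometric
series, in: $p$-Adic Functional Analysis (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. 192,
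Dekker, New York, 1997, pp.~223--236.

\end{thebibliography}

\end{document}
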